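# A short proof of global regularity for the Vaigant–Kazhikhov system in the plane with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Li proved that the barotropic compressible Navier–Stokes equations on $\mathbb R^2$, with bulk viscosity $\rho^\beta$, $\beta>4/3$, and vacuum at infinity, have global strong and classical solutions for large data. We give a short proof that works for every $\beta>1$. The upper bound on the density follows from three energy estimates and one elementary pointwise inequality. Its proof needs no commutator estimate, no Hardy–BMO duality and no preliminary higher integrability of the density.

## 1. Introduction

Consider on $\mathbb R^2$ the system

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P=\mu\Delta u+\nabla\big((\mu+\lambda)\operatorname{div}u\big),\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),
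\end{cases}
\tag{1.1}
$$

where $\mu>0$ is constant, $P=\rho^\gamma$ and $\lambda=\rho^\beta$. Fix $q>2$, $a\in(1,2)$ and $\eta_0>0$. Write $\|\cdot\|_p$ for the $L^p(\mathbb R^2)$ norm, and set

$$
\bar x=(e+|x|^2)^{1/2}\log^{1+\eta_0}(e+|x|^2),\qquad
\mathcal N(\rho,u)=\|\bar x^a\rho\|_{L^1\cap H^1\cap W^{1,q}}+\|\sqrt\rho\,u\|_2+\|\nabla u\|_2 .
$$

Let $\mathcal S_T$ be the class of solutions of (1.1), in the almost everywhere sense, with $\rho\ge0$ and

$$
\begin{gathered}
\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\qquad \bar x^a\rho\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
\sqrt\rho\,u,\ \nabla u,\ \bar x^{-1}u,\ \sqrt{t\rho}\,u_t\in L^\infty(0,T;L^2),\\
\nabla u\in L^2(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{1,q}),\qquad \sqrt t\,\nabla u\in L^2(0,T;W^{1,q}),\\
\sqrt\rho\,u_t,\ \sqrt t\,\nabla u_t,\ \sqrt t\,\bar x^{-1}u_t\in L^2(0,T;L^2).
\end{gathered}
\tag{1.2}
$$

Since $\rho u\in L^\infty(0,T;L^1)$, such a solution conserves the mass $m=\int\rho_0$. The bound on $\int\bar x^a\rho$ and Chebyshev's inequality then give, for some $N>0$,

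$$
\inf_{0\le t\le T}\int_{|x|<N}\rho\,dx\ge m/4. \tag{1.3}
$$

**Theorem 1.** *Let $\beta>1$ and $\gamma>1$. Suppose that $\rho_0\ge0$, $m>0$ and $\mathcal N(\rho_0,u_0)<\infty$.*

*(i) Problem (1.1) has a unique global solution that satisfies (1.2) and (1.3) for every $T<\infty$.*

*(ii) Suppose in addition that, for some $\delta_0\in(0,1)$ and $g_0\in L^2$,*

$$
\begin{gathered}
\nabla^2\big(\rho_0,\lambda(\rho_0),P(\rho_0)\big)\in L^2\cap L^q,\qquad
\bar x^{\delta_0}\nabla^2\big(\rho_0,\lambda(\rho_0),P(\rho_0)\big)\in L^2,\qquad \nabla^2u_0\in L^2,\\
-\mu\Delta u_0-\nabla\big((\mu+\lambda(\rho_0))\operatorname{div}u_0\big)+\nabla P(\rho_0)=\sqrt{\rho_0}\,g_0 .
\end{gathered}
\tag{1.4}
$$

*Then, for every $T<\infty$,*

$$
\begin{gathered}
\nabla^2(\rho,\lambda,P)\in C([0,T];L^2\cap L^q),\qquad \bar x^{\delta_0}\nabla^2(\rho,\lambda,P)\in L^\infty(0,T;L^2),\\
\nabla^2u,\ \sqrt\rho\,u_t,\ \sqrt t\,\nabla u_t,\ \sqrt t\,\bar x^{-1}u_t,\ t\sqrt\rho\,u_{tt},\ t\nabla^2u_t\in L^\infty(0,T;L^2),\\
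t\nabla^3u\in L^\infty(0,T;L^2\cap L^q),\qquad t\nabla^2(\rho u)\in L^\infty(0,T;L^{(q+2)/2}),\\
\nabla u_t,\ \bar x^{-1}u_t,\ t\nabla u_{tt},\ t\bar x^{-1}u_{tt}\in L^2(0,T;L^2).
\end{gathered}
\tag{1.5}
$$

For $\beta>4/3$ and $\eta_0=\frac38-\frac1{2\beta}$, parts (i) and (ii) are Theorems 1.1 and 1.2 of Huang and Li [8]. The assumption $m>0$ is implicit there, since for $\rho_0\equiv0$ every constant velocity gives a solution. The regularity (1.5) makes the solution classical for $t>0$ [11, Remark 1.1].

### Previous results

Vaigant and Kazhikhov [13] introduced the model and proved global existence for $\beta>3$, on a bounded domain and without vacuum. Huang and Li [7] reached $\beta>4/3$ on the torus. On the plane with vacuum at infinity, Jiu, Wang and Xin [10] treated $\beta>3$. Three papers go further on the plane.

- **Huang and Li [8]** treat $\beta>4/3$. They first bound $\rho$ in $L^{2\beta\gamma+1}$ and $\rho|u|^{2+\varepsilon}$ in $L^1$. Their density bound uses the commutator theorems of Coifman–Rochberg–Weiss and Coifman–Meyer, the Hardy-space estimate for Jacobians with Hardy–BMO duality, the Brezis–Wainger inequality, and weighted Hardy inequalities with explicit constants.
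- **Fan, Jiang, Li and Lü [4]** obtain strong solutions for all $\beta>1$ and for more general viscosities, with time-uniform bounds and decay. They first bound $\rho$ in every $L^p$, using the Coifman–Rochberg–Weiss theorem and a weighted Trudinger inequality. Their logarithmic energy inequality takes a bound on $\|P\|_4$ as input and uses the Hardy–BMO estimate.
- **Li, Liang and Ye [12]** obtain strong solutions at $\beta=1$. They also use $L^p$ estimates for $\rho$ based on the commutator and Trudinger inequalities, and then sum over dyadic density levels.

See also [5] for bounded domains with $\beta>1$, and [3] for the torus with $\beta=1$.

### What is new

The contribution of this paper is the proof. The range $\beta>1$ in part (i) is due to [4], and we do not recover the large-time results of [4] or the endpoint of [12].

Let $R$ be the maximum of the density and $G$ the effective viscous flux. As in [4, 12], we estimate $\int\|G\|_\infty dt$ with a factor $R\log R$, using two logarithmic energy inequalities, and then follow a particle whose density doubles. Two observations remove the rest of the machinery.

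1. An elementary inequality (Lemma 3) bounds both $G$ and the vorticity in $L^\infty$. It assumes nothing about the density except $0\le\rho\le R$. We use it *inside* the energy estimate for $G$. Every nonlinear term there, including the Jacobian, is then handled by the Cauchy–Schwarz inequality.
2. No higher integrability of the pressure is needed. The energy bound on $\|P\|_1$ alone loses a factor $1+R^{\gamma-\beta}$. The loss appears only in a term proportional to elapsed time, and the damping effect of the pressure absorbs it.

Apart from standard Sobolev and Calderón–Zygmund inequalities, we quote only the local existence theorem of Li and Liang, which is also the starting point of [4, 8, 12]. Sections 3 and 4 contain the density bound. Section 5 is the continuation argument. Section 6 checks that the computations are valid in the class $\mathcal S_T$, so no approximation of the data is required.

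## 2. Preliminaries

### Local theory

**Theorem L** (Li and Liang [11, Theorems 1.1 and 1.2, Proposition 3.1]). *Under the hypotheses of Theorem 1 there is $T_0>0$ such that (1.1) has exactly one solution in $\mathcal S_T$ for each $T\le T_0$. The time $T_0$ depends only on the fixed parameters, on $m$, and on an upper bound for $\mathcal N(\rho_0,u_0)$. If (1.4) holds, this solution satisfies (1.5) with $T=T_0$.*

The lifespan in [11] also involves the radius of a disc carrying most of the mass. Chebyshev's inequality bounds that radius in terms of $m$ and $\mathcal N$.

A solution in $\mathcal S_T$ has $\mathcal N$ essentially bounded, so it can be restarted at almost every time with one fixed $T_0$. Hence uniqueness holds in $\mathcal S_T$ for every $T$, and there is a maximal solution on an interval $[0,T^*)$.

### Div–curl estimates

We write $(\nabla v)_{ij}=\partial_jv_i$, $\operatorname{curl}v=\partial_2v_1-\partial_1v_2$ and $\nabla^\perp=(\partial_2,-\partial_1)$.

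Suppose $\nabla v\in L^2$, and put $f=(\operatorname{div}v,\operatorname{curl}v)$. Then $\|\nabla v\|_2=\|f\|_2$, and $\nabla v$ is a linear combination of second-order Riesz transforms of $f$. Therefore

$$
\|\nabla v\|_p\le C_p\|f\|_p\qquad(1<p<\infty), \tag{2.1}
$$

$$
\|\nabla v\|_\infty\le C\big(\|f\|_2+(1+|\log\varepsilon|)\|f\|_\infty+\varepsilon\|\nabla f\|_q\big)\qquad(0<\varepsilon\le1). \tag{2.2}
$$

The second estimate is that of Beale, Kato and Majda [1]. To obtain it, split the singular integral at the radii $\varepsilon^{q/(q-2)}$ and $1$. On the three pieces use, respectively, the cancellation of the kernel with Morrey's inequality, the bound $\|f\|_\infty$, and Cauchy–Schwarz.

### Notation and basic identities

Let $\dot f=f_t+u\cdot\nabla f$, and put

$$
d=\operatorname{div}u,\qquad \omega=\operatorname{curl}u,\qquad \nu=2\mu+\rho^\beta,\qquad G=\nu d-P,
$$

$$
S=\begin{pmatrix}G&\mu\omega\\-\mu\omega&G\end{pmatrix},\qquad h=|\nabla u|+\frac P\nu .
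$$

Thus $|G|/\nu+|\omega|\le Ch$, and $S\in H^1\cap W^{1,q}$ for almost every $t$. We use four functions of time:

$$
D=\int(\nu d^2+\mu\omega^2),\qquad B=\|\sqrt\rho\,\dot u\|_2,\qquad Q=\|\nabla\dot u\|_2,\qquad M=\|G\|_\infty+\|\omega\|_\infty .
$$

Note that $D\ge\mu\|\nabla u\|_2^2$. The momentum equation reads

$$
\rho\dot u=\nabla G+\mu\nabla^\perp\omega=\operatorname{div}S. \tag{2.3}
$$

When $B<\infty$, it follows that

$$
\int\rho\dot u\cdot v=-\int S:\nabla v=-\int(G\operatorname{div}v+\mu\omega\operatorname{curl}v) \tag{2.4}
$$

for every $v\in H^1_{\rm loc}$ with $\nabla v,\sqrt\rho\,v\in L^2$. Indeed, by truncating its components we may assume that $v$ is bounded. We then test (2.3) with $\chi(x/k)v$, where $\chi$ is a cutoff equal to $1$ on the unit disc. The error is at most $C\|v\|_\infty\|S\|_{L^2(|x|>k)}$, which tends to $0$.

By (2.3), the two components of $\rho\dot u$ are the divergence and the curl of the vector field $(G,\mu\omega)$. So (2.1) gives

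$$
\|\nabla S\|_p\le C_p\|\rho\dot u\|_p\qquad(1<p<\infty). \tag{2.5}
$$

Next use $d=(G+P)/\nu$, (2.1), (2.5) and Ladyzhenskaya's inequality $\|S\|_4^4\le C\|S\|_2^2\|\nabla S\|_2^2$. They yield

$$
\|h\|_4^4\le C\big(\|\rho\|_\infty\|S\|_2^2B^2+\|P/\nu\|_4^4\big). \tag{2.6}
$$

The next lemma lists the rules of calculus that we need. It is purely qualitative and is proved in Section 6.

**Lemma 2.** *Let $(\rho,u)\in\mathcal S_T$ and $0<t_0<T$. On $[t_0,T]$, the functions $u$ and $B$ are bounded and $Q\in L^2$. The transport formula*

$$
\Big(\int f\Big)'=\int(\dot f+fd) \tag{2.7}
$$

*holds for $f=\rho|u|^2$, $P$, $(1+|x|)\rho$, $G^2/\nu$ and $\omega^2$. Moreover,*

$$
\tfrac12(B^2)'=-\int\Sigma:\nabla\dot u,\qquad\text{where }\ \Sigma=\dot S+Sd-S(\nabla u)^{\mathsf T}. \tag{2.8}
$$

*The functions of time differentiated here have absolutely continuous representatives.*

For smooth decaying solutions, (2.8) is Hoff's computation [6]. Applying $\partial_t+\operatorname{div}(u\,\cdot)$ to (2.3) gives $\rho\ddot u=\operatorname{div}\Sigma$, which one multiplies by $\dot u$.

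On $[t_0,T]$ the velocity is bounded and $\nabla u\in L^2(t_0,T;W^{1,q})$. Hence $u$ has a flow $X(t,y)$ with $X(t_0,y)=y$. The flow is $C^1$ in $y$, the map $(t,y)\mapsto(t,X)$ is bi-Lipschitz, and $\dot\rho=-\rho d$ holds along every trajectory.

## 3. A pointwise inequality

The proof splits a singular integral by scales, in the manner of Brezis and Gallouet [2]. The treatment of the innermost disc is what makes vacuum harmless.

**Lemma 3.** *Let $0\le\rho\le R$, $v\in H^1_{\rm loc}$ and $G,W\in L^2\cap W^{1,q}$, and suppose that $\rho v=\nabla G+\nabla^\perp W$. Then, for every $L\ge e$,*

$$
\|(G,W)\|_\infty\le C\sqrt{R\log L}\;\|\sqrt\rho\,v\|_2+C\Big(\frac RL\,\|(G,W)\|_2\,\|\nabla v\|_2\Big)^{1/2},
$$

*where $C$ is an absolute constant.*

*Proof.* By translation it suffices to estimate $G(0)$ and $W(0)$. The field $\nabla^\perp W$ has zero flux through circles. So the mean $\phi(s)$ of $G$ over the circle $|y|=s$ satisfies

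$$
|\phi'(s)|\le\frac1{2\pi s}\int_{|y|=s}\rho|v| .
$$

The same holds for $W$, because $\nabla G$ has zero circulation. Integrate from $0$ to $s$, and then average over the disc of radius $r$:

$$
|G(0)|+|W(0)|\le\frac Cr\|(G,W)\|_2+C\int_{|y|<r}\frac{\rho|v|}{|y|}\,dy. \tag{3.1}
$$

Take $r=L\ell$ with $\ell>0$. By Cauchy–Schwarz, the annulus $\ell<|y|<L\ell$ contributes at most $\sqrt{2\pi R\log L}\,\|\sqrt\rho\,v\|_2$ to the integral.

Let $U$ be the disc $|y|<\ell$, let $c$ be the mean of $v$ over $U$, and let $m_U=\int_U\rho$. The Poincaré–Sobolev inequality gives

$$
\int_U\frac{\rho|v-c|}{|y|}\le R\,\|v-c\|_{L^4(U)}\big\||y|^{-1}\big\|_{L^{4/3}(U)}\le CR\ell\|\nabla v\|_2 .
$$

For every $s>0$ we have $\int_U\rho/|y|\le2\pi Rs+m_U/s$. Hence $\int_U\rho/|y|\le C\sqrt{Rm_U}$. Writing $c=v-(v-c)$ and using Poincaré's inequality, we obtain

$$
\int_U\frac{\rho|c|}{|y|}\le C\sqrt R\,\|\sqrt\rho\,c\|_{L^2(U)}\le C\sqrt R\,\|\sqrt\rho\,v\|_2+CR\ell\|\nabla v\|_2 .
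$$

The right side of (3.1) is therefore at most

$$
C\sqrt{R\log L}\,\|\sqrt\rho\,v\|_2+CR\ell\|\nabla v\|_2+\frac{C}{L\ell}\|(G,W)\|_2 .
$$

Take the infimum over $\ell$. ∎

## 4. The density bound

Suppose that $T^*<\infty$, and fix $t_0\in(0,T^*)$ at which $\mathcal N$ is finite. Constants $C$ may now depend on the fixed parameters, on $T^*$, and on the solution at time $t_0$. They never depend on the time $T$ or the number $R$ introduced below.

**Proposition 4.** *We have*

$$
\sup_{t_0\le t<T^*}\big(\|\rho\|_\infty+\|\sqrt\rho\,u\|_2+\|\nabla u\|_2+B\big)+\int_{t_0}^{T^*}(M+Q^2)\,dt\le C.
$$

*Proof.* Fix $T\in(t_0,T^*)$ and work on $[t_0,T]$. Put

$$
R=\max\Big\{e,\ \max_{[t_0,T]\times\mathbb R^2}\rho\Big\},\qquad \Lambda=R\log R,\qquad K=1+R^{\gamma-\beta}.
$$

**Step 1. Energy.** By (2.7) and (2.4) with $v=u$, the energy $\int\big(\frac12\rho|u|^2+\frac P{\gamma-1}\big)$ has derivative $-D$. Hence

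$$
\sup_t\int(\rho|u|^2+P)+\int_{t_0}^TD\,dt\le C. \tag{4.1}
$$

Considering $\rho\le1$ and $\rho>1$ separately, we see that $P/\nu\le CK$. With (4.1), this gives

$$
\int P^2/\nu\le CK,\qquad \|P/\nu\|_4^4\le CK^3 .
$$

Define

$$
Y=K+\int\Big(\frac{G^2}\nu+\mu\omega^2\Big).
$$

This is the flux energy of [7, 8], shifted by $K$. (A shift by a small power of $R$ is used in [12].) Since $G=\nu d-P$,

$$
C^{-1}(K+D)\le Y\le C(K+D),\qquad \|h\|_2^2\le CY,\qquad \|S\|_2^2\le CR^\beta Y. \tag{4.2}
$$

**Step 2. Two differential inequalities.** Direct differentiation gives

$$
\operatorname{div}\dot u=\dot d+\operatorname{tr}\big((\nabla u)^2\big),\qquad
\operatorname{curl}\dot u=\dot\omega+\omega d,\qquad
\dot G=\nu\dot d-\beta\lambda d^2+\gamma Pd .
$$

Consequently

$$
\big|\dot G/\nu-\operatorname{div}\dot u\big|+\big|\dot\omega-\operatorname{curl}\dot u\big|\le Ch|\nabla u|. \tag{4.3}
$$

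By (2.7),

$$
Y'=\int\Big[2G\frac{\dot G}\nu+2\mu\omega\dot\omega+\Big(1+\frac{\beta\lambda}\nu\Big)\frac{G^2}\nu d+\mu\omega^2d\Big].
$$

The integrand differs from $2(G\operatorname{div}\dot u+\mu\omega\operatorname{curl}\dot u)$ by at most $CMh|\nabla u|$. So (2.4) with $v=\dot u$, together with Cauchy–Schwarz, gives

$$
Y'+2B^2\le CM\sqrt{DY}. \tag{4.4}
$$

Similarly, (4.3) and $|S|\le C\nu h$ show that

$$
\Sigma:\nabla\dot u\ge\nu(\operatorname{div}\dot u)^2+\mu(\operatorname{curl}\dot u)^2-C\nu h^2|\nabla\dot u| .
$$

Insert this in (2.8) and use $2\mu\le\nu\le CR^\beta$, Young's inequality and (2.6):

$$
(B^2)'+\mu Q^2\le CR^{2\beta}\|h\|_4^4\le C\big(R^{3\beta+1}YB^2+R^{2\beta}K^3\big). \tag{4.5}
$$

**Step 3. Bounding $M$ by $B$.** We have $\int_{t_0}^TY\,dt\le CK\le CR^\gamma$. Divide (4.5) by $1+B^2$ and integrate. With $n=3\beta+3\gamma+1$, we obtain

$$
\sup_t\log(1+B^2)+\int_{t_0}^T\Big(Y+\frac{Q^2}{1+B^2}\Big)dt\le CR^n. \tag{4.6}
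$$

The size of $n$ does not matter, because $R^n$ will enter only through a logarithm. Put

$$
g=1+R^{-n}\Big(Y+\frac{Q^2}{1+B^2}\Big),\qquad\text{so that}\qquad\int_{t_0}^Tg\,dt\le C .
$$

Apply Lemma 3 to (2.3) with $L=R^{n+1+\beta/2}$. Then $R\log L\le C\Lambda$, and by (4.2)

$$
\frac RL\|S\|_2\,Q\le CR^{-n}\sqrt Y\,Q\le C(1+B)\,g .
$$

Since $\sqrt{(1+B)g}\le B+g$, we conclude that

$$
M\le C\big(\sqrt\Lambda\,B+g\big). \tag{4.7}
$$

**Step 4. The time integral of $M$.** Insert (4.7) in (4.4), divide by $Y$, and use $D\le CY$:

$$
(\log Y)'+\frac{2B^2}Y\le C\sqrt{\Lambda D}\,\frac B{\sqrt Y}+Cg\le\frac{B^2}Y+C\Lambda D+Cg .
$$

Since $Y\ge K$ and $Y(t_0)\le CK$, integration and (4.1) give

$$
\sup_t\log\frac YK+\int_{t_0}^T\frac{B^2}Y\,dt\le C\Lambda. \tag{4.8}
$$

Also $\sqrt\Lambda\,B\le B^2/Y+\Lambda Y\le B^2/Y+C\Lambda(D+K)$. So (4.7), (4.8) and (4.1) imply

$$
\int_{t_1}^{t_2}M\,dt\le C\Lambda+C\Lambda K\,(t_2-t_1)\qquad(t_0\le t_1\le t_2\le T). \tag{4.9}
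$$

**Step 5. One trajectory.** This step is a last-crossing argument of Zlotnik's type [14]. Suppose that $R>\max\{e,2\|\rho(t_0)\|_\infty\}$; otherwise $R\le C$ already.

The density is continuous and tends to zero at infinity, uniformly on $[t_0,T]$. So it equals $R$ on some trajectory at some time $t_2$. Let $t_1<t_2$ be the last earlier time at which it equals $R/2$ on that trajectory, and put $\tau=t_2-t_1$. Between these times $\rho\ge R/2$, and along the trajectory

$$
\Big(2\mu\log\rho+\frac{\rho^\beta}\beta\Big)'+P=-\nu d+P=-G\le M .
$$

Integrate and use (4.9):

$$
R^\beta+R^\gamma\tau\le C\Lambda+C\Lambda K\tau .
$$

Now $\Lambda/R^\beta=R^{1-\beta}\log R$ and $\Lambda K/R^\gamma=(R^{1-\beta}+R^{1-\gamma})\log R$. Therefore

$$
1\le C\big(R^{1-\beta}+R^{1-\gamma}\big)\log R .
$$

Since $\beta>1$ and $\gamma>1$, this forces $R\le C$.

The remaining bounds follow from (4.1), (4.2), (4.6), (4.8) and (4.9) on letting $T\uparrow T^*$. ∎

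## 5. Proof of Theorem 1

We first record a fixed-time lemma about the far field. It does not depend on Lemma 2 or Proposition 4.

**Lemma 5.** *Let $(\rho,u)\in\mathcal S_T$ and $2\le p<\infty$. At almost every time at which*

$$
\|\rho\|_\infty+\int|x|\rho+\|\sqrt\rho\,u\|_2+\|\nabla u\|_2\le\kappa,
$$

*the following estimates hold, with $C$ depending only on $\kappa$, $m$, $p$ and the fixed parameters.*

*(a) $\big(\int\rho|v|^p\big)^{1/p}\le C\big(\|\sqrt\rho\,v\|_2+\|\nabla v\|_2\big)$ for all $v\in H^1_{\rm loc}$.*

*(b) $B\le C(1+\|\sqrt\rho\,u_t\|_2)$.*

*(c) $\|u\|_\infty\le C(1+B)$.*

*Proof.* (a) For $j\ge0$, let $c_j$ be the mean of $v$ over $U_j=\{|x|<2^j\}$, and put $U_{-1}=\emptyset$. The Poincaré–Sobolev inequality gives $|c_{j+1}-c_j|\le C\|\nabla v\|_2$, and then

$$
\int_{U_j}|v-c_0|^{4p}\le C4^j(1+j)^{4p}\|\nabla v\|_2^{4p}.
$$

Also $\int_{U_j\setminus U_{j-1}}\rho^{4/3}\le C2^{-j}$. By Hölder's inequality,

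$$
\int\rho|v-c_0|^p\le C\sum_{j\ge0}2^{-3j/4}\,2^{j/2}(1+j)^p\,\|\nabla v\|_2^p\le C\|\nabla v\|_2^p .
$$

The case $p=2$ gives $\sqrt m\,|c_0|\le\|\sqrt\rho\,v\|_2+C\|\nabla v\|_2$, and (a) follows.

(b) By (a), $\|\sqrt\rho\,u\|_4\le C$. Hence $B\le\|\sqrt\rho\,u_t\|_2+C\|\nabla u\|_4<\infty$. By (2.6), $\|\nabla u\|_4\le C(1+\sqrt B)$. Young's inequality gives (b).

(c) For $\varphi\in C_c^\infty$, let $v=\nabla\Delta^{-1}\varphi-(\nabla\Delta^{-1}\varphi)(0)$. Then $\operatorname{div}v=\varphi$ and $\operatorname{curl}v=0$. By (2.1) and Morrey's inequality, $|v(x)|\le C|x|^{1/2}\|\varphi\|_4$. So (2.4) gives

$$
\Big|\int G\varphi\Big|\le B\,\|\sqrt\rho\,v\|_2\le CB\|\varphi\|_4 .
$$

Thus $\|G\|_{4/3}\le CB$. Testing with $(v_2,-v_1)$ gives $\|\omega\|_{4/3}\le CB$ in the same way. By (2.1) and (2.6),

$$
\|\nabla u\|_{4/3}+\|\nabla u\|_4\le C(1+B).
$$

Sobolev's inequality now provides a constant vector $c$ with $\|u-c\|_\infty\le C\|u-c\|_{W^{1,4}}\le C(1+B)$. Finally, $|c|\le m^{-1/2}\|\sqrt\rho\,u\|_2+\|u-c\|_\infty$. ∎

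### Proof of part (i)

Suppose that $T^*<\infty$. We show that $\mathcal N$ stays bounded on $[t_0,T^*)$, using the logarithmic Gronwall argument of [9].

By (2.7) and Proposition 4, $\big(\int(1+|x|)\rho\big)'\le\int\rho|u|\le C$. So Lemma 5 applies with one value of $\kappa$ on all of $[t_0,T^*)$. Together with (2.5), it gives

$$
\|u\|_\infty\le C,\qquad \|\nabla S\|_2+\|\nabla S\|_q\le C(1+Q). \tag{5.1}
$$

Let $w=\bar x^a$. Since $|\nabla w|\le Cw$, we have $|\dot w|\le Cw$. Also $\|d\|_\infty\le C(1+M)$, which is integrable in time. Hence $w$ and $\rho$ each grow by at most a constant factor along trajectories. Since the flow preserves mass,

$$
\|w\rho\|_1+\|w\rho\|_\infty\le C. \tag{5.2}
$$

Put $\Theta=2\mu\rho+\rho^{\beta+1}/(\beta+1)$ and $\Phi=\nabla\Theta=\nu\nabla\rho$. Then $\dot\Theta=-\rho(G+P)$. Integrate this along the flow and differentiate in $y$. Along almost every trajectory we obtain

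$$
\dot\Phi=-(\nabla u)^{\mathsf T}\Phi-\Big(d+\frac{\gamma P}\nu\Big)\Phi-\rho\nabla G .
$$

By (5.1) and (5.2), the quantity $Z=e+\|w\Phi\|_2^2+\|w\Phi\|_q^q$ therefore satisfies

$$
Z'\le C\big(1+Q+\|\nabla u\|_\infty\big)Z .
$$

From $\nu\nabla d=\nabla G+\big(P'(\rho)-\lambda'(\rho)d\big)\nabla\rho$ and (5.1), we get

$$
\|\nabla d\|_q+\|\nabla\omega\|_q\le C(1+M+Q)Z .
$$

So (2.2) with $\varepsilon=1/Z$ gives $\|\nabla u\|_\infty\le C(1+M+Q)\log Z$. Hence

$$
(\log\log Z)'\le C(1+M+Q),
$$

and Proposition 4 yields $Z\le C$. Combined with (5.2) and Proposition 4, this proves $\mathcal N(\rho,u)\le C$ on $[t_0,T^*)$.

Theorem L now restarts the solution at times arbitrarily close to $T^*$, with a fixed lifespan $T_0$. By uniqueness, the old and new solutions agree where both are defined. Their time intervals overlap, so together they form a solution in $\mathcal S_T$ for some $T>T^*$. This contradiction shows that $T^*=\infty$. Uniqueness and (1.3) were noted above. ∎

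### Proof of part (ii)

Fix $T<\infty$. By part (i), $\mathcal N$ is essentially bounded on $[0,T]$. So one value of $T_0$ serves for the initial time and for almost every starting time in $[0,T]$.

Theorem L gives (1.5) on $[0,T_0]$. Hence, for almost every $s\in(T_0/2,T_0)$, the pair $(\rho,u)(s)$ satisfies (1.4) with $g_0=-(\sqrt\rho\,\dot u)(s)\in L^2$. Restart at such a time $s$, use uniqueness, and repeat. Finitely many steps cover $[0,T]$.

The time weights in each later step vanish only at its starting time, which lies inside the preceding interval. So (1.5) holds on $[0,T]$. ∎

## 6. Proof of Lemma 2

In this section all time norms are taken over $(t_0,T)$, and bounds may depend on the norms in (1.2).

**Regularity.** By Lemma 5(b) and (c), $B$ and $u$ are bounded. By (1.2), $\nabla u\in L^\infty_tL^2\cap L^2_tL^\infty$. Therefore

$$
\nabla\dot u=\nabla u_t+(u\cdot\nabla)\nabla u+(\nabla u)^2\in L^2_tL^2,\qquad
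\rho_t=-u\cdot\nabla\rho-\rho d\in L^\infty_tL^2 .
$$

For any space or time derivative $\partial$ we have $\partial G=\nu\,\partial d+\big(\lambda'(\rho)d-P'(\rho)\big)\partial\rho$. Thus $\rho$, $G$ and $\omega$ belong to $H^1((t_0,T)\times\mathbb R^2)$, and $\dot S,\Sigma\in L^2_tL^2$.

**Proof of (2.7).** Each listed $f$ is locally $W^{1,1}$ in space-time, and both $f$ and $\dot f+fd$ are integrable. Test the identity $f_t+\operatorname{div}(fu)=\dot f+fd$ with $\chi(x/k)$ and let $k\to\infty$. Since $u$ is bounded, the error is $O(1/k)$.

**Proof of (2.8).** Let $X$ be the flow, and put

$$
F=\nabla_yX,\qquad A=(\det F)F^{-\mathsf T},\qquad z=\dot u\circ X,\qquad \Pi=(S\circ X)A,\qquad \rho_*=\rho(t_0).
$$

The matrices $F$ and $F^{-1}$ are bounded, and $(\rho\circ X)\det F=\rho_*$. Hence $\sqrt{\rho_*}\,z$ and $\nabla z$ lie in $L^2_tL^2$.

From $F_t=(\nabla u\circ X)F$ we get $A_t=\big((d\,I-(\nabla u)^{\mathsf T})\circ X\big)A$. The chain rule for bi-Lipschitz changes of variables then gives

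$$
\Pi_t=(\Sigma\circ X)A\in L^2_tL^2 .
$$

In the variable $y$, identity (2.4) reads

$$
\int\rho_*z\cdot\varphi\,dy=-\int\Pi:\nabla\varphi\,dy
$$

for all $\varphi\in H^1_{\rm loc}$ with $\nabla\varphi,\sqrt{\rho_*}\,\varphi\in L^2$. This class of test functions does not depend on time. We may therefore mollify in time, differentiate, and take $\varphi$ to be the mollified function $z^\varepsilon(t)$:

$$
\frac12\Big(\int\rho_*|z^\varepsilon|^2dy\Big)'=-\int(\Pi_t)^\varepsilon:\nabla z^\varepsilon\,dy .
$$

Letting $\varepsilon\to0$ gives, in the sense of distributions,

$$
\tfrac12(B^2)'=-\int\Pi_t:\nabla z\,dy=-\int\Sigma:\nabla\dot u\,dx .
$$

The right side is integrable in time, so $B^2$ has an absolutely continuous representative. ∎
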